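# The Clark model for perturbations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil computed the Clark operator and its adjoint for finite rank perturbations of a unitary operator given by a strictly contractive parameter. We compute the adjoint Clark operator for every unitary $U$ and every completely non-unitary contraction $T$ on the same space. The formula is the boundary limit of a Cauchy term plus a Poisson term. The two terms converge separately when $T-U$ is of trace class, and no weaker condition on singular values suffices. For strict parameters we also invert the formula in every rank. In finite rank the inversion is a nontangential boundary limit satisfying an $L^2$ maximal inequality.

## 1. Setting and previous results

All Hilbert spaces are separable. We write $m$ for normalized Lebesgue measure on $\mathbb T$ and $p_z(\xi)=(1-|z|^2)/|\xi-z|^2$. Limits $z\to\zeta\in\mathbb T$ are nontangential.

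Let $U$ be unitary on $H$, with spectral measure $E$. Let $B:\mathcal D\to H$ be an isometry and $\Gamma$ a contraction on $\mathcal D$. Put
$$T=U+B(\Gamma-I)B^*U,\qquad A=I-\Gamma^*.$$
Every contraction on $H$ has this form: take $B=I$ and $\Gamma=TU^*$.

We assume throughout that $T$ is completely non-unitary (c.n.u.). This forces $\operatorname{Ran}B$ to be star-cyclic, meaning that the spaces $U^n\operatorname{Ran}B$, $n\in\mathbb Z$, span $H$. Conversely, star-cyclicity implies that $T$ is c.n.u. when $\Gamma$ is *strict*, that is, $|\Gamma e|<|e|$ for $e\neq0$. This is [LT, Lemma 1.4], whose proof does not use the dimension.

### The model

Put $D_\Gamma=(I-\Gamma^*\Gamma)^{1/2}$ and $\mathcal D_\Gamma=\overline{\operatorname{Ran}}\,D_\Gamma$. Then $D_T=U^*BD_\Gamma B^*U$ and $D_{T^*}=BD_{\Gamma^*}B^*$. The characteristic function and its defect are
$$\theta(z)=B^*\bigl(-T+zD_{T^*}(I-zT^*)^{-1}D_T\bigr)U^*B\big|_{\mathcal D_\Gamma},\qquad \Delta(z)=(I-\theta(z)^*\theta(z))^{1/2}.$$
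We use $\Delta$ both in the disc and on the circle. The Sz.-Nagy–Foiaş model space is
$$\mathcal K_\theta=\begin{pmatrix}H^2(\mathcal D_{\Gamma^*})\\ \overline{\Delta L^2(\mathcal D_\Gamma)}\end{pmatrix}\ominus\begin{pmatrix}\theta\\ \Delta\end{pmatrix}H^2(\mathcal D_\Gamma).$$
For $h=(h_1,h_2)\in\mathcal K_\theta$, let $h_-(z)$ be the Poisson extension of $\theta^*h_1+\Delta h_2$.

The *Clark operator* $\Phi:\mathcal K_\theta\to H$ is the canonical unitary intertwining the compressed shift with $T$. By the standard construction of the model ([SNF, Ch. VI], [LT, §3]), $h=\Phi^*f$ is characterized by
$$h_1(z)=B^*D_{T^*}(I-zT^*)^{-1}f,\qquad h_-(z)=\bar zB^*UD_T(I-\bar zT)^{-1}f.\tag{1}$$
The problem is to express $\Phi^*$ and $\Phi$ through the spectral data of $U$.

### Spectral data

For $|z|<1$ define
$$\mathcal Cf(z)=B^*(I-zU^*)^{-1}f,\qquad \mathcal Pf(z)=B^*p_z(U)f,$$
$$F(z)=B^*(I-zU^*)^{-1}B,\qquad P(z)=B^*p_z(U)B,$$
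$$F_1=F-I,\qquad L=I+AF_1,\qquad \widetilde L=I+F_1A.$$
Since $P(z)\ge\frac12(1-|z|)I$, we can form the *normalized Poisson transform*
$$a_f(z)=P(z)^{-1}\mathcal Pf(z).$$

Realize $U$ as multiplication by $\xi$ on $H=\int^\oplus H(\xi)\,d\mu(\xi)$, with $\mu$ finite. Put $w=d\mu/dm$ and $\mu(z)=\int p_z\,d\mu$.

Let $K\ge0$ be an injective Hilbert–Schmidt operator on $\mathcal D$. In finite rank we take $K=I$. Then $(BKe)(\xi)=b(\xi)e$, where $\int\|b\|_{S_2}^2d\mu<\infty$. By star-cyclicity, $b(\xi)$ has dense range in $H(\xi)$ for $\mu$-a.e. $\xi$.

### Previous results

Clark [C] treated rank one with $\theta$ inner. The operator-valued inner case, where only $h_1$ is present, was studied by Ball and Lubin [BL] and by Kapustin and Poltoratski [KP]. General rank one perturbations were treated in [LT1]. The best formula I know for a general $\theta$ is the following.

**Theorem (Liaw–Treil [LT, Theorem 8.1]).** *If $\dim\mathcal D<\infty$ and $\|\Gamma\|<1$, then a.e. on $\mathbb T$*
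$$\Phi^*f=\begin{pmatrix}0\\ \Delta D_\Gamma^{-1}L\end{pmatrix}b^{[-1]}f+\begin{pmatrix}(I+\theta\Gamma^*)D_{\Gamma^*}^{-1}F^{-1}\\ -\Delta D_\Gamma^{-1}A\end{pmatrix}\mathcal Cf,\tag{2}$$
*where $b^{[-1]}$ is a right inverse of $b$.*

Under the same hypotheses, [LT, Theorem 9.2] gives separate formulas for the absolutely continuous and singular parts of $\Phi h$.

Later work covers fine properties of matrix Clark measures [LMT], the identity $\operatorname{rank}\Delta=$ a.c. multiplicity of $U$ for trace class perturbations [LT2], and infinite rank Aronszajn–Donoghue and disintegration theorems [LST]. To my knowledge, (2) has not been extended beyond finite rank. In infinite rank its ingredients break down: $F$ need not have boundary values, $B$ need not act by bounded operators on the fibres, and $D_\Gamma^{-1}$ may be unbounded.

## 2. New results

**Theorem 1 (adjoint Clark operator).** *Let $\mathcal D$ and the contraction $\Gamma$ be arbitrary. For $|z|<1$, the operators $L(z)$ and $\widetilde L(z)$ are invertible, and there is a unique bounded $N(z):\mathcal D\to\mathcal D_\Gamma$ with $\Delta N=D_\Gamma(L^*)^{-1}P$. For $f\in H$ define, in the disc,*
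$$\mathbf h=\begin{pmatrix}0\\ N\end{pmatrix}a_f+\begin{pmatrix}D_{\Gamma^*}\widetilde L^{-1}\\ -NL^{-1}A\end{pmatrix}\mathcal Cf.\tag{3}$$
*Then $|\mathbf h(z)|^2\le\int p_z|\Phi^*f|^2dm$, and*
$$(\Phi^*f)(\zeta)=\lim_{z\to\zeta}\mathbf h(z)\quad\text{in norm, for $m$-a.e. }\zeta.$$
*Also $\mathbf h(r\,\cdot)\to\Phi^*f$ in $L^2$ as $r\to1$. If $\|\Gamma\|<1$, the two coefficient columns in (3) are those of (2).*

**Theorem 2 (direct Clark operator).** *Let $\Gamma$ be strict; $\|\Gamma\|=1$ is allowed. For $h\in\mathcal K_\theta$, the function*
$$\mathcal Ah=AD_{\Gamma^*}^{-1}h_1+N^{-1}\Delta^{-1}(h_--\theta^*h_1)\tag{4}$$
*is well defined in the disc, and the following hold.*

*(a) Divide $\mathbb T$ into $n$ equal half-open arcs $I_k$ with centres $\xi_k$, and put $z_k=(1-1/n)\xi_k$. Then, in the norm of $H$,*
$$\Phi h=\lim_{n\to\infty}\sum_{k=1}^nE(I_k)B\,\mathcal Ah(z_k).$$

*(b) For $\mu$-a.e. $\xi$, the operator $b(\xi)^*$ is injective and*
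$$b(\xi)^*(\Phi h)(\xi)=\lim_{z\to\xi}\mu(z)^{-1}KP(z)\mathcal Ah(z).$$

*(c) If $d=\dim\mathcal D<\infty$, then $(\Phi h)(\xi)=\lim_{z\to\xi}b(\xi)\mathcal Ah(z)$ for $\mu$-a.e. $\xi$. Moreover, for $\alpha>1$,*
$$\int\sup_{|z-\xi|<\alpha(1-|z|)}|b(\xi)\mathcal Ah(z)|^2\,d\mu(\xi)\le C_{d,\alpha}\|h\|^2.$$

Now suppose that $T-U$ is of trace class, or equivalently that $A$ is. Choose $K$ so that
$$A=KJK,\qquad D_\Gamma=KY,\qquad D_{\Gamma^*}=KY_*$$
with $J,Y,Y_*$ bounded. By polar decomposition and Douglas's factorization lemma, it suffices to have $K^2\ge|A|+|A^*|+D_\Gamma^2+D_{\Gamma^*}^2$. Put
$$Q=KF_1K,\qquad R=(I+JQ)^{-1},\qquad g_f(z)=K\mathcal Cf(z)=\int\frac{b(\xi)^*f(\xi)}{1-z\bar\xi}\,d\mu(\xi).$$

**Theorem 3 (trace class is the threshold for separate convergence).**

*(a) Let $T-U$ be of trace class; $\Gamma$ need not be strict. Then $Q$, $R$ and $g_f$ have boundary values in norm $m$-a.e. The two terms of (3) converge in norm a.e. to the respective terms of*
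$$\Phi^*f=\begin{pmatrix}0\\ \Psi\end{pmatrix}f+\begin{pmatrix}Y_*^*(I+QJ)^{-1}\\ -\Psi bRJ\end{pmatrix}g_f.\tag{5}$$
*Here $\Psi=0$ where $w=0$. Elsewhere $\Psi(\zeta)$ is the unique bounded operator on $H(\zeta)$ with $\Psi bRY|_{\mathcal D_\Gamma}=\Delta$. Almost everywhere, $\Psi^*\Psi=wI$ and $\operatorname{Ran}\Psi=\overline{\operatorname{Ran}}\,\Delta$.*

*(b) Let $s_1\ge s_2\ge\dots>0$ with $\sum s_k=\infty$. There are $U$, $B$, a strict $\Gamma$ and $f$ such that the singular values satisfy $s_k(T-U)\le s_k$, and for a.e. $\zeta$ neither term of (3) has even a weak radial limit. The same divergence occurs in an example with $\Gamma=0$ and $\dim\mathcal D=\infty$.*

In finite rank with $\|\Gamma\|<1$ we have $J=A$, $Y=D_\Gamma$ and $R=L^{-1}$, so (5) is exactly (2). Part (a) also recovers, for c.n.u. $T$, the rank identity from [LT2].

For $\Gamma=0$, formula (4) reads
$$\mathcal Ah=h_1+(I-\theta)(I-\theta^*\theta)^{-1}(h_--\theta^*h_1).$$
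When $d=1$, Poltoratski's theorem [P] says that $h_1$ alone converges to the right limit on the singular spectrum. In Theorem 2(c) the correction term cannot be dropped, even for inner $\theta$.

**Theorem 4.** *There is an example with $d=2$, $\Gamma=0$, $H=L^2(\mu)$ scalar, $\mu$ singular, and $b,f$ continuous on $\operatorname{supp}\mu$, such that $h=\Phi^*f$ satisfies*
$$\limsup_{r\to1}|b(\xi)h_1(r\xi)|=\infty\quad\text{for $\mu$-a.e. }\xi.$$

Kapustin and Poltoratski [KP] already showed that the most direct vector analogue of the scalar theorem fails. I have not compared Theorem 4 with their example and claim no priority for it. It is included to show that Theorem 2(c) needs the correction term.

We will use the theorems of Fatou and Doob [D] in the following form. If $v\in L^1(\mu)$ takes values in a separable Banach space, then
$$\int p_zv\,d\mu\to wv\quad m\text{-a.e.},\qquad \frac1{\mu(z)}\int p_zv\,d\mu\to v\quad\mu\text{-a.e.}\tag{6}$$
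Here $wv=0$ where $w=0$. Also $\liminf_{z\to\xi}\mu(z)>0$ for $\mu$-a.e. $\xi$. The vector case of (6) follows by applying the scalar case to $\|v-v_0\|$, with $v_0$ in a countable dense set.

## 3. Proof of Theorem 1

Put $S_z=(1-|z|^2)^{1/2}(U-z)^{-1}$, so that $S_z^*S_z=p_z(U)$. Let $h=\Phi^*f$.

**Step 1: resolvent identities.** We have $T^*=U^*(I-BAB^*)$ and $F_1=zB^*(U-z)^{-1}B$. Hence
$$I-zT^*=(I-zU^*)\bigl(I+z(U-z)^{-1}BAB^*\bigr).$$
Since $I+M_1M_2$ is invertible exactly when $I+M_2M_1$ is, both $\widetilde L$ and $L$ are invertible. Note that $A\widetilde L^{-1}=L^{-1}A$.

Let $x=(I-zT^*)^{-1}f$ and $c=AB^*x$. Then $(I-zU^*)x=f-zU^*Bc$. Applying $B^*(I-zU^*)^{-1}$ gives $\widetilde LB^*x=\mathcal Cf$. Thus
$$h_1(z)=D_{\Gamma^*}\widetilde L^{-1}\mathcal Cf,\qquad c=L^{-1}A\,\mathcal Cf.\tag{7}$$
Also $(U-z)T^*x=(x-Bc)-(x-f)=f-Bc$, so
$$y:=(1-|z|^2)^{1/2}T^*x=S_z(f-Bc).\tag{8}$$

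In the special case $f=U^*Be$ we have $z\mathcal Cf=F_1e$. Then $zc=e-L^{-1}e$ and $(U-z)x=BL^{-1}e$. Consequently, as operators on $\mathcal D_\Gamma$,
$$X(z):=(1-|z|^2)^{1/2}(I-zT^*)^{-1}U^*BD_\Gamma=S_zBL^{-1}D_\Gamma.\tag{9}$$

**Step 2: the second component.** The standard defect identity for characteristic functions [SNF, §VI.1] is $\Delta(z)^2=X(z)^*X(z)$. Since $X$ is injective, so is $\Delta(z)$, and $X=V\Delta$ for an isometry $V=V(z):\mathcal D_\Gamma\to H$. Define $N=V^*S_zB$. Then
$$\Delta N=X^*S_zB=D_\Gamma(L^*)^{-1}P,$$
and injectivity of $\Delta(z)$ gives uniqueness.

It follows that $\Delta Na_f=X^*S_zf$. Writing $\mathbf h_2$ for the second component of (3), we obtain
$$Na_f=V^*S_zf,\qquad \mathbf h_2=N(a_f-c)=V^*y.\tag{10}$$

The relation $T^*D_{T^*}=D_TT^*$ gives
$$\theta(z)^*B^*D_{T^*}=B^*UD_T(I-\bar zT)^{-1}(\bar z-T^*).$$
Also $\bar zf-(\bar z-T^*)x=(1-|z|^2)T^*x$. Therefore (1) yields
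$$h_-(z)-\theta(z)^*h_1(z)=X^*y=\Delta(z)\mathbf h_2(z).\tag{11}$$

**Step 3: an energy identity.** We have $|h_1(z)|^2=\|x\|^2-\|T^*x\|^2$. In the model, $\langle T^{*n}f,f\rangle=\int\bar\zeta^n|h|^2dm$ for $n\ge0$. Hence
$$\begin{aligned}|h_1(z)|^2+\|y\|^2&=\|x\|^2-|z|^2\|T^*x\|^2\\&=\operatorname{Re}\langle(I+zT^*)(I-zT^*)^{-1}f,f\rangle=\int p_z|h|^2dm.\end{aligned}\tag{12}$$
Together with (10), this proves the asserted bound on $|\mathbf h(z)|$.

**Step 4: passage to the boundary.**

**Lemma 5.** *Let $\Delta_n\to\Delta$ strongly, all being positive contractions, and let $u\in\overline{\operatorname{Ran}}\,\Delta$. If $\Delta_nu_n\to\Delta u$ and $\limsup|u_n|\le|u|$, then $u_n\to u$ in norm.*

*Proof.* For each $e$,
$$\langle u_n,\Delta e\rangle=\langle\Delta_nu_n,e\rangle+o(1)\to\langle u,\Delta e\rangle.$$
By boundedness, $\langle u_n,u\rangle\to|u|^2$. Now expand $|u_n-u|^2$. ∎

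For a.e. $\zeta$, both $\theta(z)$ and $\theta(z)^*$ converge strongly as $z\to\zeta$. Hence $\Delta(z)\to\Delta(\zeta)$ strongly. The functions $h_1$ and $h_-$ converge in norm a.e., so (11) gives $\Delta(z)\mathbf h_2(z)\to\Delta(\zeta)h_2(\zeta)$. By (12),
$$|\mathbf h_2(z)|\le\|y\|\to|h_2(\zeta)|.\tag{13}$$
Since $h_2(\zeta)\in\overline{\operatorname{Ran}}\,\Delta(\zeta)$ a.e., Lemma 5 gives $\mathbf h(z)\to h(\zeta)$.

Integrating the pointwise bound gives $\|\mathbf h(r\,\cdot)\|_2\le\|h\|_2$. With a.e. convergence, this implies convergence in $L^2$.

**Step 5: comparison with (2).** Let $\|\Gamma\|<1$. From $NL^{-1}D_\Gamma=V^*X=\Delta$ we get $N=\Delta D_\Gamma^{-1}L$. This identifies the bottom entries. By (7), $\theta=-\Gamma+D_{\Gamma^*}\widetilde L^{-1}F_1D_\Gamma$. Therefore
$$I+\theta\Gamma^*=D_{\Gamma^*}\widetilde L^{-1}(\widetilde L+F_1\Gamma^*)D_{\Gamma^*}=D_{\Gamma^*}\widetilde L^{-1}FD_{\Gamma^*},$$
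which identifies the top entry. ∎

## 4. Proof of Theorem 2

Since $\Gamma$ is strict, $D_\Gamma$ and $D_{\Gamma^*}$ are injective with dense range. The operator $S_zB$ is bounded below. By (9), $\operatorname{Ran}V=\operatorname{Ran}S_zB$, so $N$ is invertible.

Let $f=\Phi h$. By (7), (10) and (11), the two terms of (4) are defined and equal $c$ and $a_f-c$. Thus
$$\mathcal Ah=a_f.$$
The vector $S_zBa_f(z)$ is the orthogonal projection of $S_zf$ onto $\operatorname{Ran}S_zB$. Hence, for all $v\in\mathcal D$,
$$|P(z)^{1/2}(a_f(z)-v)|\le\|S_z(f-Bv)\|.\tag{14}$$

**Part (a).** The functions $q_k=p_{z_k}/n$ are comparable to $(1+n^2|\xi-\xi_k|^2)^{-1}$. Therefore
$$\mathbf 1_{I_k}\le Cq_k,\qquad \sum_kq_k\le C,\qquad \sum_kq_k(\xi)|\xi-\xi_k|^2\le C/n.$$
By orthogonality and (14), for any $v_k\in\mathcal D$,
$$\Bigl\|\sum_kE(I_k)B(a_f(z_k)-v_k)\Bigr\|^2\le C\sum_k\|q_k(U)^{1/2}(f-Bv_k)\|^2.$$
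Taking $v_k=0$ shows that the approximating operators are uniformly bounded.

For $f=U^jBe$, take $v_k=\xi_k^je$. The right side is then $O(1/n)$, and $\sum_kE(I_k)Bv_k\to f$. These vectors $f$ span $H$, which proves (a).

**Part (b).** We have $KP(z)a_f(z)=\int p_z\,b^*f\,d\mu$, so (6) applies. The operator $b(\xi)^*$ is injective because $b(\xi)$ has dense range.

**Part (c).** The dyadic analogue of this maximal inequality is due to Petermichl, Pott and Reguera [PPR]. The device below of perturbing the weight and extrapolating in $t$ is due to Culiuc and Treil [CT].

Write $a=a_f$ and $\delta(z)=1-|z|$. Implied constants depend only on $d$ and $\alpha$. By monotone convergence, it suffices to prove
$$\int|b(\xi)a(z(\xi))|^2d\mu(\xi)\lesssim\|f\|^2\tag{15}$$
for every finitely valued measurable $z(\xi)$ with $|z(\xi)-\xi|<\alpha\delta(z(\xi))$.

*An area estimate.* Define
$$\Lambda(\lambda)=\int\frac{1-|\lambda|^2}{|1-\overline{z(\xi)}\lambda|^2}\,b(\xi)^*b(\xi)\,d\mu(\xi).$$
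Since $|1-\bar\xi\lambda|\le(1+\alpha)|1-\overline{z(\xi)}\lambda|$, we have $0\le\Lambda\le(1+\alpha)^2P$. Its Laplacian is given by
$$-\nabla^2\Lambda(\lambda)=4\int\frac{1-|z(\xi)|^2}{|1-\overline{z(\xi)}\lambda|^4}\,b(\xi)^*b(\xi)\,d\mu(\xi)\ge0.$$

For $t\ge0$ put $P_t=P+t\Lambda$, $a_t=P_t^{-1}\mathcal Pf$ and $\varphi_t=\langle a_t,\mathcal Pf\rangle$. Because $P$ and $\mathcal Pf$ are harmonic, differentiation gives
$$\nabla^2\varphi_t=2|P_t^{1/2}\nabla a_t|^2+t\langle(-\nabla^2\Lambda)a_t,a_t\rangle.$$
By (14), $0\le\varphi_t(\lambda)\le\varphi_0(\lambda)\le\|S_\lambda f\|^2$. The last function has mean $\|f\|^2$ on every circle centred at $0$. Green's formula and the inequality $\delta(\lambda)\le\log(1/|\lambda|)$ now give
$$\int_{\mathbb D}\Bigl(2|P_t^{1/2}\nabla a_t|^2+t\langle(-\nabla^2\Lambda)a_t,a_t\rangle\Bigr)\delta\,d^2\lambda\le2\pi\|f\|^2.\tag{16}$$

Let $O_z$ be the disc with centre $z$ and radius $\delta(z)/2$. Let $\bar a(z)$ be the average of $a$ over $O_z$. We prove (15) separately for $\bar a$ and for $a-\bar a$.

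*The averages.* For $\lambda\in O_z$ we have $\delta(\lambda)(1-|z|^2)|1-\bar z\lambda|^{-4}\gtrsim\delta(z)^{-2}$. So (16) gives, for $1\le t\le2$,
$$\int\operatorname{avg}_{O_{z(\xi)}}|b(\xi)a_t|^2\,d\mu(\xi)\lesssim\|f\|^2.$$
For fixed $\lambda$, Cramer's rule shows that $\det(I+tP^{-1}\Lambda)\,a_t$ is a polynomial in $t$ of degree less than $d$. The determinant equals $1$ at $t=0$ and lies between $1$ and $(1+2(1+\alpha)^2)^d$ on $[1,2]$. Evaluation at $0$ is bounded on polynomials of degree less than $d$ in the norm of $L^2[1,2]$. Hence
$$|b(\xi)a(\lambda)|^2\lesssim\int_1^2|b(\xi)a_t(\lambda)|^2dt.$$
With Jensen's inequality, this proves (15) for $\bar a$.

*The oscillation.* Harnack's inequality gives $P(\lambda)\asymp P(z)$ on $O_z$. The function $\lambda\mapsto P(\lambda)(a(\lambda)-\bar a(z))$ is harmonic. Apply the mean value inequality to it in the norm $|P(z)^{-1/2}\,\cdot\,|$, and then use Poincaré's inequality:
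$$|P(z)^{1/2}(a(z)-\bar a(z))|^2\lesssim\operatorname{avg}_{O_z}|P(z)^{1/2}(a-\bar a(z))|^2\lesssim\int_{O_z}|P^{1/2}\nabla a|^2d^2\lambda.$$
For $\lambda\in O_{z(\xi)}$ we have $\delta(\lambda)p_\lambda(\xi)\gtrsim1$. Therefore
$$|b(\xi)(a-\bar a)(z(\xi))|^2\lesssim\int_{\mathbb D}p_\lambda(\xi)\,\|b(\xi)P(\lambda)^{-1/2}\|_{S_2}^2\,|P^{1/2}\nabla a|^2\,\delta\,d^2\lambda.$$
Now $\int p_\lambda\|bP(\lambda)^{-1/2}\|_{S_2}^2d\mu=d$. Integrating in $\xi$ and using (16) with $t=0$ completes the proof of (15).

*Convergence.* By the maximal inequality, it suffices to treat a dense set of $f$. Take $f=b\phi$, where $\phi$ is a $\mathcal D$-valued step function with no jump at an atom of $\mu$.

Let $\xi$ not be a jump, and put $v(z)=a(z)-\phi(\xi)$. By (14), $\langle P(z)v,v\rangle=O(\delta(z))$ as $z\to\xi$. Since $P\ge\delta/2$, the vector $v(z)$ stays bounded. By (6), for $\mu$-a.e. $\xi$,
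$$|b(\xi)v(z)|^2=\mu(z)^{-1}\langle P(z)v,v\rangle+o(1)\to0.\qquad∎$$

## 5. Proof of Theorem 3

### Part (a)

The factorization and the determinant argument come from stationary scattering theory; see [Y], and [N] for scattering in the functional model.

*Boundary values.* The Cauchy integral of a Hilbert-space-valued measure of finite variation has boundary values in norm a.e. To see this, write the measure as $v\tau$, with $\tau$ a probability measure and $v$ bounded. Apply (7) in vector-valued $L^2(\tau)$, with $B$ the embedding of the constants and $\Gamma=0$. It shows that the quotient of the Cauchy integrals of $v\tau$ and $\tau$ belongs to vector-valued $H^2$. The scalar denominator has boundary values a.e.

Thus $g_f$ has boundary values, and $Q$ has them in the Hilbert–Schmidt norm. In the disc, $I+JQ=I+(JKF_1)K$ is invertible because $L=I+K(JKF_1)$ is.

The analytic function $\det_2(I+JQ)$ equals $1$ at $0$. By Privalov's uniqueness theorem, its boundary values are nonzero a.e. So $I+JQ(\zeta)$ is invertible a.e., and $R(z)\to R(\zeta)$ in norm. The same then holds for $(I+QJ)^{-1}$.

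The identities $LK=K(I+JQ)$ and $K\widetilde L=(I+QJ)K$ give
$$h_1=Y_*^*(I+QJ)^{-1}g_f,\qquad c=KRJg_f,\qquad X=S_zBKRY|_{\mathcal D_\Gamma}.$$
By (6), $m$-a.e.,
$$KPK\to wb^*b,\qquad K\mathcal Pf\to wb^*f,\qquad \|S_zf\|^2\to w|f|^2.\tag{17}$$

*The multiplier.* Put $Z=w^{1/2}bRY|_{\mathcal D_\Gamma}$ on $\mathbb T$. Passing to the limit in $\Delta^2=X^*X$ gives $\Delta^2=Z^*Z$. Let $Z=\Omega\Delta$ be the polar decomposition, and set $\Psi=w^{1/2}\Omega^*$. Then $\Psi bRY|_{\mathcal D_\Gamma}=\Delta$ and $\operatorname{Ran}\Psi=\overline{\operatorname{Ran}}\,\Delta$.

Put $u_f=f-bRJg_f$. From (8) and (17),
$$X^*y\to w^{1/2}Z^*u_f=\Delta\Psi u_f,\qquad \|y\|^2\to w|u_f|^2.$$
Comparing with (11) and (13), we get
$$h_2=\Psi u_f,\qquad |h_2|^2=w|u_f|^2.$$
The first identity proves (5). Together they give $|\Omega^*u_f|=|u_f|$, so $u_f(\zeta)\in\operatorname{Ran}\Omega(\zeta)$ a.e. on $\{w>0\}$.

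Now take $f=U^*BKe$. Then $zg_f=Qe$, and so
$$u_f=\bar\zeta\,b(I-RJQ)e=\bar\zeta\,bRe.$$
Let $e$ run through a countable dense set. Since $R$ is invertible and $b$ has dense range, $\Omega(\zeta)$ maps onto $H(\zeta)$ a.e. on $\{w>0\}$. Hence $\Psi^*\Psi=wI$. Also $Z$ has dense range there, which gives the uniqueness of $\Psi$.

*Separate convergence.* For any $f$, (10) and (17) give
$$\Delta Na_f=X^*S_zf\to\Delta\Psi f,\qquad \limsup|Na_f|^2\le w|f|^2=|\Psi f|^2.$$
By Lemma 5, $Na_f\to\Psi f$ in norm a.e. The other term of (3) then converges by Theorem 1. ∎

### Part (b)

The sum (3) converges a.e., and $\Delta(z)$ converges strongly a.e. So it suffices to construct examples in which $\Delta Na_f$ has no weak radial limits.

Write $T=WU$, where $W=I+B(\Gamma-I)B^*$. By (9),
$$\Delta Na_f=X^*S_zf=(1-|z|^2)D_\Gamma B^*(I-\bar zUW)^{-1}(I-zU^*)^{-1}f.$$
Let $U$ be the forward shift on $\ell^2(\mathbb Z;\mathbb C^l)$. Let $W$ act at the site $-n$ by a matrix $W_n$, and let $f$ be a vector $v$ placed at the site $0$. For $|z|=r$, the component at the site $0$ of $(1-r^2)(I-\bar zUW)^{-1}(I-zU^*)^{-1}f$ is
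$$(1-r^2)\sum_{n\ge0}r^{2n}W_1\cdots W_nv.\tag{18}$$

Divide the positive integers into alternating *turning* blocks and *idle* blocks. Choose the idle blocks $[n_1,n_2]$ so that $n_2/n_1\to\infty$. For $1-r^2=(n_1n_2)^{-1/2}$, the weights in (18) concentrate on $[n_1,n_2]$. Thus (18) diverges if the products approach two different vectors along alternate idle blocks.

*Prescribed singular values.* We may assume $s_1\le1$. Take $l=1$, $v=1$, $B=I$, $\Gamma=W$ and $W_n=\rho_ne^{i\alpha_n}$.

Assign distinct indices $k(n)$ to all $n\in\mathbb Z$, using successive even indices on the turning blocks and odd indices elsewhere. Since $\sum s_{2k}=\infty$, we can make each turning block long enough to choose $0\le\alpha_n\le s_{k(n)}/2$ with sum $\pi$ on it. Put $\alpha_n=0$ elsewhere, and put $\rho_n=1-2^{-|n|-1}s_{k(n)}$.

Then $\Gamma$ is strict and $|1-W_n|\le s_{k(n)}$, so $s_k(T-U)\le s_k$. Along alternate idle blocks, the products tend to $\pm\prod_{n\ge1}\rho_n\neq0$. The operator $D_\Gamma$ is diagonal with nonzero entries, so $\Delta Na_f$ has no weak radial limit.

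*The case $\Gamma=0$.* Take $l=2$. Let $W_n$ be the orthogonal projection onto $u_n=(\cos\phi_n,\sin\phi_n)$, and let $B$ be the embedding of $\ker W$. Choose $u_0\perp u_1$, which makes $\operatorname{Ran}B$ star-cyclic, and take $v=u_1$.

For $n\ge1$, choose increments $\alpha_n=\phi_{n+1}-\phi_n\in[0,1]$ that vanish on idle blocks, sum to $\pi$ on each turning block, and satisfy $\sum\alpha_n^2<\infty$. Then
$$W_1\cdots W_nv=\cos(\phi_n-\phi_1)\Bigl(\prod_{j=1}^{n-1}\cos\alpha_j\Bigr)u_1.$$
This approaches opposite nonzero multiples of $u_1$ along alternate idle blocks. At the site $0$, $B^*$ is the projection onto $u_1$. The divergence follows. ∎

## 6. Proof of Theorem 4

The first step uses a Cantor measure together with atoms at the zeros of its Cauchy transform. I borrow this configuration from Lacey, Sawyer and Uriarte-Tuero [LSU].

**Lemma 6.** *For every $M$ there are finitely many distinct reals $t_0,t_1,\dots$, weights $q_j>0$ and points $\zeta_j=t_j+iy_j$ with $y_j>0$, such that*
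$$\sum_{j\ge1}q_j|\lambda_j|^2\ge M,\qquad\text{where}\quad G(\zeta)=\sum_{j\ge0}\frac{q_j}{t_j-\zeta},\quad \lambda_j=\frac{q_0^{1/2}}{(t_0-\zeta_j)G(\zeta_j)}.$$

*Proof.* Let $\sigma$ be the uniform probability measure on the endpoints of the intervals of generation $\nu$ of the middle-thirds Cantor set. Put $\gamma=\log2/\log3$. Uniformly in $\nu$:

- $\sigma([s-y,s+y])\gtrsim y^\gamma$ for $s\in\operatorname{supp}\sigma$ and $0<y\le1$;
- $\sigma(I)\lesssim|I|^\gamma$ for intervals with $|I|\ge3^{-\nu}/2$.

Let $\kappa(\zeta)=\zeta+\beta+\int(s-\zeta)^{-1}d\sigma(s)$, with $\beta\in[0,\frac12]$ chosen so that $\kappa(-1)=0$. Its zeros $t_0=-1,t_1,\dots$ are real and simple. With $q_j=1/\kappa'(t_j)>0$, we have $G=-1/\kappa$ and $q_0\ge\frac12$.

Put $y_j=\operatorname{dist}(t_j,\operatorname{supp}\sigma)$. Then $\operatorname{Im}\kappa(\zeta_j)\ge y_j\kappa'(t_j)/2$. So, for $t_j\in[0,1]$,
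$$q_j|\lambda_j|^2\gtrsim y_j^2\kappa'(t_j)\ge\tfrac14\sigma([t_j-2y_j,t_j+2y_j])\gtrsim y_j^\gamma.$$

Each of the $2^{n-1}$ removed gaps of length $\ell=3^{-n}$, $1\le n\le\nu$, contains a zero $t_j$. Consider the equation $\kappa(t_j)=0$. The atoms on the side of the nearer endpoint contribute at least $cy_j^{\gamma-1}$ in modulus. The atoms on the other side are at distance at least $\ell/2$, and contribute at most $C\ell^{\gamma-1}$. The term $t_j+\beta$ is bounded.

Hence $y_j\gtrsim\ell$. The sum is therefore at least $c\sum_{n=1}^{\nu}2^{n-1}2^{-n}=c\nu/2$. ∎

**The probability space.** For each $n\ge1$, fix data from Lemma 6 with $M_n:=\sum_{j\ge1}q_j|\lambda_j|^2\ge16^n$. We suppress their dependence on $n$. Define
$$\pi_0=\tfrac12,\qquad \pi_j=\frac{q_j|\lambda_j|^2}{2M_n}\quad(j\ge1),\qquad \rho_j=(q_j/\pi_j)^{1/2}.$$
Then $\rho_j|\lambda_j|=(2M_n)^{1/2}$ for $j\ge1$.

Take independent indices $j_n$ with these distributions and independent fair signs $\epsilon_n$. On the resulting compact product space define
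$$f=\sum_n2^{-n}\epsilon_n\mathbf 1_{\{j_n=0\}},\qquad u=\sum_n\eta_n\epsilon_n\rho_{j_n},\qquad \tau=\sum_n\delta_n(t_{j_n}+\beta_n\epsilon_n).$$
The positive parameters $\eta_n,\delta_n,\beta_n$ are chosen below. Write $f_n,u_n,\tau_n$ for the partial sums. With the row vector $\mathbf b=(1,u)$, put
$$\mathcal R_{\tau,u}(\omega,z)=\mathbf b(\omega)\Bigl(\mathbb E\frac{\mathbf b^*\mathbf b}{1-ze^{-i\tau}}\Bigr)^{-1}\mathbb E\frac{\mathbf b^*f}{1-ze^{-i\tau}}.$$
The inverse exists for nonconstant $u$, because the matrix has positive definite real part. The expression does not change if $\mathbf b$ is multiplied on the right by a constant invertible matrix.

We will arrange that, whenever $j_n(\omega)\neq0$,
$$\bigl|\mathcal R_{\tau,u}\bigl(\omega,\ e^{-\delta_ny_{j_n}}e^{i\tau(\omega)}\bigr)\bigr|>2^n-2.\tag{19}$$

**The induction.** Suppose that $\tau_{n-1}$ separates the cylinders of level $n-1$, and that tolerances $e_0=1,e_1,\dots,e_{n-1}$ have been fixed. We require the $n$-th terms of $u$ and $\tau$ to be bounded by $2^{-n}\min_{k<n}e_k$. In particular, all partial sums of $\tau$ lie in $[-1,1]$. Fix such an $\eta_n>0$, and temporarily put $\beta_n=0$.

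Fix a cylinder of level $n-1$, of probability $\varpi$. Let $\tau',u',f'$ be the values of $\tau_{n-1},u_{n-1},f_{n-1}$ on it. To compute $\mathcal R_{\tau_n,u_n}$, we may use the row $(1,(u_n-u')/\eta_n)$. On the cylinder this row equals $(1,\epsilon_n\rho_{j_n})$.

Let $z=e^{i(\tau'+\delta_n\zeta)}$ with $\operatorname{Im}\zeta>0$. As $\delta_n\to0$, the kernel $i\delta_n/(1-ze^{-i\tau_n})$ tends to $1/(t_{j_n}-\zeta)$ on the cylinder and to $0$ off it. Average over the signs. The two expectations, multiplied by $i\delta_n/\varpi$, tend to
$$\begin{pmatrix}\sum_j\frac{\pi_j}{t_j-\zeta}&0\\0&G(\zeta)\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}f'\sum_j\frac{\pi_j}{t_j-\zeta}\\[2pt] 2^{-n}(q_0/2)^{1/2}/(t_0-\zeta)\end{pmatrix}.$$
For $\omega$ in the cylinder with $j_n=j\neq0$, and for $\zeta=\zeta_j$, we obtain
$$\mathcal R_{\tau_n,u_n}(\omega,z)\to f'+2^{-n-1/2}\epsilon_n\rho_j\lambda_j.$$
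This limit has modulus at least $2^{-n}M_n^{1/2}-1\ge2^n-1$.

There are only finitely many cases. So (19) holds for $(\tau_n,u_n)$ once $\delta_n$ is small. It persists for small $\beta_n>0$. Taking $\delta_n$ and then $\beta_n$ small also makes $\tau_n$ separate the cylinders of level $n$.

By continuity, there is $e_n>0$ such that (19) holds for every pair $(\tau,u)$ within uniform distance $e_n$ of $(\tau_n,u_n)$. Decrease $e_n$ so that the closed $e_n$-neighbourhoods of the values of $\tau_n$ are disjoint and have total length at most $2^{-n}$. This completes the induction. The full sums $\tau,u$ satisfy (19) for every $n$.

**Conclusion.** The map $e^{i\tau}$ is a homeomorphism onto a compact set of Lebesgue measure zero. Let $\mu$ be its distribution. Then $\mu$ is singular, and $u$ and $f$ become continuous functions on $\operatorname{supp}\mu$.

Since $\mathbb Eu=0$, the row $b=(1,u/\|u\|_2)$ defines an isometry $\mathbb C^2\to L^2(\mu)$ with star-cyclic range. Take $\Gamma=0$. Then $\theta$ is inner by Theorem 3(a), and (7) gives $h_1=F^{-1}\mathcal Cf$. Thus $b(\xi)h_1(z)=\mathcal R_{\tau,u}(\omega,z)$ for $\xi=e^{i\tau(\omega)}$.

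Almost surely $j_n\neq0$ for infinitely many $n$. By (19), $b(\xi)h_1(r\xi)$ is unbounded on $0\le r<1$ for $\mu$-a.e. $\xi$. ∎
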